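\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}{Conjecture}[section]
\def\qed{\hfill \rule{4pt}{7pt}}

\title{\bf A Short Proof of the Co-density Bound for Edge Covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a multigraph $G$, let $\xi(G)$ be the largest number of pairwise disjoint edge covers,
$\delta(G)$ the minimum degree, and $\Phi(G)$ the co-density. Gupta conjectured in 1978 that
$\xi(G)\ge \min\{\delta(G)-1,\,\lfloor\Phi(G)\rfloor\}$. Assuming the Goldberg-Seymour conjecture,
Cao, Chen, Ding, Jing, and Zang proved this inequality when $\Phi(G)$ is not an integer, and proved
it with a loss of one otherwise. We give a short proof of their theorem, in the form
$\xi(G)\ge \min\{\delta(G),\,\lceil\Phi(G)\rceil\}-1$. Attaching a half-edge to each vertex turns
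the problem into an exact packing statement, which follows by a direct induction with no uncrossing.
We also shorten their proof that the co-density conjecture implies a conjecture of Gupta from 1967.
\end{abstract}

\section{Introduction}

Multigraphs in this note are finite and loopless. Given a multigraph $G=(V,E)$ and $U\subseteq V$,
we write $E(U)$ for the set of edges joining two vertices of $U$, and $E^+(U)$ for the set of edges
meeting $U$. The maximum degree, minimum degree, maximum edge multiplicity, and chromatic index of $G$
are denoted by $\Delta(G)$, $\delta(G)$, $\mu(G)$, and $\chi'(G)$. The {\em density} and the
{\em co-density} of $G$ are
\[
\Gamma(G)=\max_U \frac{2|E(U)|}{|U|-1}
\qquad\mbox{and}\qquad
\Phi(G)=\min_U \frac{2|E^+(U)|}{|U|+1},
\]
where $U$ runs over the subsets of $V$ of odd size at least three. (If $|V|\le 2$, put $\Gamma(G)=0$
and $\Phi(G)=\infty$.) Both $\Delta(G)$ and $\Gamma(G)$ are lower bounds for $\chi'(G)$.
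Goldberg \cite{Go} and Seymour \cite{Se} predicted that together they determine it to within one.

\begin{conjecture}\label{GS}
If $G$ is a multigraph, then $\chi'(G)\le \max\{\Delta(G)+1,\,\lceil\Gamma(G)\rceil\}$.
\end{conjecture}

Proofs have been given by Chen, Jing, and Zang \cite{CJZ}, by Jing \cite{J}, and by Chen, Hao, Yu,
and Zang \cite{CHYZ}.

Our subject is the corresponding problem for {\em edge covers}, that is, sets of edges meeting every
vertex. The {\em cover index} $\xi(G)$ is the largest number of pairwise disjoint edge covers of $G$.
It takes at least $(|U|+1)/2$ edges to cover a set $U$ of odd size, so
$\xi(G)\le\min\{\delta(G),\,\Phi(G)\}$. Gupta \cite{G78} conjectured that this bound is nearly attained.

\begin{conjecture}\label{CC1}
If $G$ is a multigraph, then $\xi(G)\ge\min\{\delta(G)-1,\,\lfloor\Phi(G)\rfloor\}$.
\end{conjecture}

He had earlier shown that $\xi(G)\ge\delta(G)-\mu(G)$, and had proposed the following restriction on
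the case of equality \cite{G67}; see also \cite{CCDJZ}.

\begin{conjecture}\label{CC2}
If a multigraph $G$ has $\xi(G)\le\delta(G)-\mu(G)$, then $\delta(G)=2p\mu(G)-q$ for some integers
$p$ and $q$ with $q\ge0$ and $p>\mu(G)+\lfloor (q-1)/2\rfloor$.
\end{conjecture}

Cao, Chen, Ding, Jing, and Zang \cite{CCDJZ} derived an approximate form of Conjecture \ref{CC1} from
Conjecture \ref{GS}. Under the same assumption, Chen and Shan \cite{CS} later verified
Conjecture \ref{CC1} when $\mu(G)\le2$ or $\min\{\delta(G)-1,\,\lfloor\Phi(G)\rfloor\}\le6$. Our main
aim is a simpler proof of the theorem of Cao {\em et al.}, which we state as a single inequality.

\begin{theorem}[Assuming Conjecture \ref{GS}]\label{cover}
For every multigraph $G$,
\[\xi(G)\ge\min\{\delta(G),\,\lceil\Phi(G)\rceil\}-1.\]
\end{theorem}

{\bf Remark}. If $\Phi(G)$ is not an integer, the right-hand side is
$\min\{\delta(G)-1,\,\lfloor\Phi(G)\rfloor\}$, exactly as in \cite{CCDJZ}. If $\Phi(G)$ is an integer,
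it is $\min\{\delta(G)-1,\,\Phi(G)-1\}$. For this case the statement in \cite{CCDJZ} has $\delta(G)-2$
in place of $\delta(G)-1$, although the argument there also yields the present form. We do not settle
Conjecture \ref{CC1} for integral $\Phi(G)$.

\vskip 2mm
The proof in \cite{CCDJZ} lowers the degrees by detaching edges from vertices, one at a time. Most of
its work lies in finding an edge that can be detached without violating a co-density constraint. For
this a smallest tight odd set is uncrossed with a second one, using different counting arguments for
odd and even intersections. The same uncrossing is used in \cite{CS}. Our proof does not look for such
an edge, and never compares two tight sets. We try an arbitrary edge at a vertex of large degree. If a
tight set stands in the way, we color its two sides by induction and match the colors. The statement
that carries this induction is obtained by giving every vertex an extra half-edge. Integral and
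nonintegral values of $\Phi(G)$ are handled together, and the only nontrivial result invoked is the
hypothesis, Conjecture \ref{GS}.

Several ingredients are borrowed. The detaching operation, the use of Conjecture \ref{GS} when the
degrees are equal, and the final orientation of two color classes all come from \cite{CCDJZ}. Cutting
along a tight odd set and gluing the two solutions is a classical device, and our induction is modeled
on Schrijver's proof \cite{Sc} of Edmonds' matching polytope theorem; see also Seymour \cite{Se}. Chen
and Shan \cite{CS} also contract tight sets and permute colors, but only after reducing the degrees
by uncrossing.

We include a brief proof of the second result of \cite{CCDJZ} as well.

\begin{theorem}\label{bound}
If Conjecture \ref{CC1} is true, then so is Conjecture \ref{CC2}.
\end{theorem}

Some further terminology will be needed. In Section 2 we allow {\em half-edges}: a half-edge has just
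one end $v$, and contributes one to the degree $d(v)$. Edges with two ends are then called
{\em links}. Thus $E^+(U)$ includes the half-edges at vertices of $U$, while $E(U)$ consists of links,
and
\[\sum_{v\in U}d(v)=|E^+(U)|+|E(U)|.\]
The set of links between $U$ and $V\setminus U$ is denoted by $F(U)$. An {\em odd set} is any vertex
set of odd size, {\em singletons included}. A vertex {\em sees} the colors of its incident edges, and
a {\em covering $m$-coloring} is an assignment of colors $1,\ldots,m$ to the edges under which every
vertex sees all $m$ colors.

\section{Approximate Bound}

Conjecture \ref{GS} is assumed throughout this section. We first show that, once every vertex has a
half-edge, the obvious necessary condition for a covering coloring is sufficient.

\begin{theorem}\label{exact}
Let $G=(V,E)$ be a multigraph with at least one half-edge at each vertex, and let $m$ be a positive
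integer. If
\[
|E^+(U)|\ge \frac{|U|+1}{2}\,m \quad\mbox{for every odd set } U\subseteq V, \tag{$*$}
\]
then $G$ has a covering $m$-coloring.
\end{theorem}

{\bf Proof}. We use induction on the number of links. Applied to singletons, $(*)$ says that all
degrees are at least $m$.

\vskip 2mm
{\bf Case 1.} Both ends of every link have degree $m$. (This includes the case of no links.)

Let $H$ be the multigraph formed by the links and their ends. Each vertex has a half-edge in $G$, so
all degrees in $H$ are at most $m-1$. For each odd set $U\subseteq V(H)$,
\[|E(U)|=m|U|-|E^+(U)|\le \frac{|U|-1}{2}\,m.\]
By Conjecture \ref{GS}, $H$ has a proper edge-coloring with colors $1,\ldots,m$. At each vertex of $G$
the links now have distinct colors and the degree is at least $m$, so there are enough half-edges to
supply the missing colors.

\vskip 2mm
{\bf Case 2.} Some link $e=xy$ has $d(x)>m$.

Detach $e$ from $x$, making it a half-edge at $y$. If $(*)$ survives, induction gives a covering
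$m$-coloring, which serves for $G$ too. Otherwise $G$ has an odd set $U$ such that

\vskip 1mm
(1) $x\in U$, $y\notin U$, and $|E^+(U)|=\frac{|U|+1}{2}\,m$.
\vskip 1mm

\noindent We return to $G$ and color the two sides of $F(U)$ separately.

Let $G_1$ have vertex set $U$ and edge set $E^+(U)$, with the members of $F(U)$ turned into
half-edges. It inherits $(*)$, and it has fewer links than $G$ because $e\in F(U)$. So $G_1$ has a
covering $m$-coloring. Each color class has at least $(|U|+1)/2$ edges, hence exactly that many by (1).
A class containing two half-edges would therefore cover at most $|U|-1$ vertices. Thus the half-edges
of $G_1$ have distinct colors. Since they include $F(U)$ and an original half-edge at $x$,

\vskip 1mm
(2) the edges of $F(U)$ have distinct colors in $G_1$, and $|F(U)|<m$.
\vskip 1mm

Form $G_2$ from $G$ by deleting the edges of $E^+(U)\setminus F(U)$, identifying the vertices of $U$
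to a single vertex $u$, and attaching $m-|F(U)|\ge1$ half-edges to $u$, so that $u$ has degree $m$.
Odd sets avoiding $u$ still satisfy $(*)$. Any other odd set is $W\cup\{u\}$ with
$W\subseteq V\setminus U$ and $|W|$ even. In $G$, exactly $|E^+(U\cup W)|-|E^+(U)|$ edges meet $W$ but
not $U$. Hence, by (1) and by $(*)$ for the odd set $U\cup W$,
\[
|E^+_{G_2}(W\cup\{u\})|=m+|E^+(U\cup W)|-|E^+(U)|\ge \frac{|W|+2}{2}\,m,
\]
and $G_2$ satisfies $(*)$. Moreover $E(U)\ne\emptyset$, because
$\sum_{v\in U}d(v)>m|U|\ge|E^+(U)|$. So $G_2$ has fewer links than $G$, and it too has a covering
$m$-coloring. As $u$ has degree $m$,

\vskip 1mm
(3) the edges of $F(U)$ have distinct colors in $G_2$.
\vskip 1mm

By (2) and (3), we may permute the colors in $G_2$ so that the two colorings agree on $F(U)$.
Together they form a covering $m$-coloring of $G$. \qed

\vskip 3mm
{\bf Proof of Theorem \ref{cover}}. Put $k=\min\{\delta(G),\,\lceil\Phi(G)\rceil\}-1$; we may assume
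$k\ge1$. Since $k<\delta(G)$ and $k<\Phi(G)$, every odd set $U$ meets at least $\frac{|U|+1}{2}k+1$
edges. Attach one half-edge to each vertex. The number of edges meeting $U$ is now at least
\[\frac{|U|+1}{2}\,k+1+|U|=\frac{|U|+1}{2}\,(k+2),\]
so Theorem \ref{exact} provides a covering $(k+2)$-coloring. After the half-edges are removed, each
vertex of $G$ misses at most one color.

Orient the subgraph formed by colors $k+1$ and $k+2$ so that in-degree and out-degree differ by at most
one at each vertex. (Join a new vertex to the vertices of odd degree and follow an Euler tour in each
component.) A vertex $v$ missing a color $i\le k$ sees both $k+1$ and $k+2$, so some edge is directed
into $v$; recolor one such edge with $i$. An edge has only one head, so these choices do not conflict.
The colors $1,\ldots,k$ now give $k$ disjoint edge covers. \qed

\section{Implication}

This section is independent of the previous one. We read off the integer $p$ of Conjecture \ref{CC2}
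from the size of a set attaining the co-density, which removes the case analysis on that size in
\cite{CCDJZ}.

\vskip 2mm
{\bf Proof of Theorem \ref{bound}}. Write $\delta=\delta(G)$ and $\mu=\mu(G)$, and suppose that
$\xi(G)\le\delta-\mu$. It is enough to find an integer $p$ with

\vskip 1mm
(1) $2p\mu-2(p-\mu)\le\delta\le2p\mu$,
\vskip 1mm

\noindent for then $q=2p\mu-\delta$ satisfies $q\ge0$ and $\lfloor(q-1)/2\rfloor<q/2\le p-\mu$.

If $\mu=0$, take $p=0$. If $\mu=1$, then $\delta\ge\xi(G)+1\ge1$, so $E$ is an edge cover and hence
$\delta\ge2$; take $p=\delta-1$. Now let $\mu\ge2$. Then $\xi(G)<\delta-1$, and Conjecture \ref{CC1}
forces $\Phi(G)<\delta-\mu+1$. So there is a set $U$ of size $2p+1$, with $p\ge1$, such that

\vskip 1mm
(2) $|E^+(U)|\le(p+1)(\delta-\mu+1)-1$.
\vskip 1mm

Combining (2) with $2|E^+(U)|\ge(2p+1)\delta$ gives $\delta\ge(2p+2)(\mu-1)+2$, which is the left
inequality in (1). Next, $|E(U)|\le p(2p+1)\mu$, and therefore
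$|E^+(U)|\ge(2p+1)\delta-p(2p+1)\mu$. Together with (2), this yields
\[p\delta\le2p^2\mu+p-\mu<p(2p\mu+1).\]
Hence $\delta\le2p\mu$, which is the right inequality in (1). \qed

\end{document}
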